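\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defin}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lema}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Non-decomposable simplicial polytopes with $d+4$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Klee and Kleinschmidt proved that every triangulated $(d-1)$-sphere with at most $d+3$ vertices is vertex-decomposable, and counterexamples with $d+5$ vertices are known. We settle the remaining case by constructing, for each $d\geq 26$, a simplicial $d$-polytope with $d+4$ vertices which is not even weakly vertex-decomposable. Moreover, we show that the failure is typical. For a random simplicial $d$-polytope with $d+4$ vertices, the least $k$ for which it is $k$-decomposable is $(\frac12+o(1))d$. We also obtain polytopes with $d+4$ vertices which are not weakly $(\frac14-o(1))d$-decomposable.
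\end{abstract}

\section{Introduction}
\label{sec:intro}

The hierarchy of $k$-decomposable simplicial complexes was introduced by Provan and Billera \cite{PB} in connection with the diameter problem for convex polytopes. Its most restrictive level, $k=0$, is vertex-decomposability, which implies the Hirsch bound. Its least restrictive level is shellability, which holds for the boundary of every simplicial polytope \cite{BM}. There is a parallel hierarchy of weakly $k$-decomposable complexes, in which no condition is imposed on links (see Section~\ref{sec:shedding} for the definitions).

\medskip
Not all simplicial polytopes are vertex-decomposable. Lockeberg \cite{Lo} found a $4$-dimensional counterexample with $12$ vertices, and Klee and Kleinschmidt \cite{KK} found one with $10$ vertices. The first simplicial $d$-polytopes which are not weakly vertex-decomposable were obtained by De Loera and Klee \cite{DK}. They are polars of transportation polytopes and have $2d+2$ vertices. H\"ahnle, Klee and Pilaud \cite{HKP} showed that these polytopes are not weakly $k$-decomposable even for $k$ of order $\sqrt d$.

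\medskip
On the positive side, all triangulated $(d-1)$-spheres with at most $d+3$ vertices are vertex-decomposable \cite{KK}. Lutz's enumeration \cite{Lu2} shows that the same is true of $3$-spheres with $8$ vertices, and that it fails for seven non-polytopal $3$-spheres with $9$ vertices. Consequently, for each $d\geq4$ there are $(d-1)$-spheres with $d+5$ vertices which are not vertex-decomposable \cite{Lu1}. These results leave undecided the case of $d+4$ vertices for spheres, and the cases of $d+4$ and $d+5$ vertices for polytopes.

\medskip
The following theorem closes both gaps, together with the much wider gap for weak vertex-decomposability.

\begin{theo}\label{thm:main}
For each $d\geq 26$ there is a simplicial $d$-polytope with $d+4$ vertices whose boundary complex is not weakly vertex-decomposable, and hence not vertex-decomposable. Therefore, for $d\geq26$, the least number of vertices of a simplicial $d$-polytope, or of a triangulated $(d-1)$-sphere, which fails either of these two properties is exactly $d+4$.
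\end{theo}

The polytopes are described by explicit Gale diagrams in Section~\ref{sec:explicit}, where Theorem~\ref{thm:main} is proved.

\medskip
It is natural to ask how far up the hierarchy the failure extends. Let $\kappa(P)$ be the least $k$ such that $\partial P$ is $k$-decomposable, so that $\kappa(P)=0$ whenever $P$ has at most $d+3$ vertices. In Section~\ref{sec:random} (Theorem~\ref{thm:random}) we prove that one more vertex changes the picture completely. If the Gale diagram of $P$ consists of $d+4$ random unit vectors in $\R^3$, then $\kappa(P)/d$ tends to $\frac12$ in probability. For weak decomposability, Theorem~\ref{thm:weak} gives a lower bound $(\frac14-o(1))d$. This improves both the order $\sqrt d$ and the number of vertices in \cite{HKP}.

\medskip
As in \cite{DK,HKP}, we show that every attempt to decompose the polytope gets stuck near its beginning. In our examples this happens as soon as two incomparable faces have been deleted. The reason is that each pair of vertices is opposite to a common ridge, and in the random examples to very many ridges. The model of random Gale diagrams goes back to Gale and was studied, in connection with neighborliness, by Schneider \cite{Sch}.

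\medskip
We refer to \cite{Z} for polytopes, Gale diagrams and shellings, and to \cite{Bj} for the topology of simplicial complexes. We write $T+u$ for $T\cup\{u\}$ and $[n]$ for $\{1,\dots,n\}$.

\section{Shedding faces and Gale diagrams}
\label{sec:shedding}

If $\sigma$ is a non-empty face of a simplicial complex $\Delta$, its deletion is the complex $\Delta\setminus\sigma=\{\rho\in\Delta\mid\sigma\not\subseteq\rho\}$.

\begin{defin}[\cite{PB}]\label{def:dec}
A pure complex $\Delta$ is weakly $k$-decomposable if it is a simplex, or if it has a non-empty face $\sigma$ with $|\sigma|\leq k+1$ such that $\Delta\setminus\sigma$ is pure, of the same dimension as $\Delta$, and weakly $k$-decomposable. It is $k$-decomposable if it is a simplex, or if there is such a face $\sigma$ for which $\Delta\setminus\sigma$ is pure of the same dimension, and both $\Delta\setminus\sigma$ and $\lk_\Delta\sigma$ are $k$-decomposable. For $k=0$ one speaks of (weak) vertex-decomposability.
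\end{defin}

A $k$-decomposable complex is clearly $(k+1)$-decomposable and weakly $k$-decomposable. We use two further facts from \cite[Section~2]{PB}. A pure $(d-1)$-dimensional complex is $(d-1)$-decomposable if and only if it is shellable, and all links of a $k$-decomposable complex are $k$-decomposable. In particular, every $k$-decomposable complex is shellable.

\begin{lema}\label{lem:stuck}
Let $\Delta$ be the boundary complex of a simplicial $d$-polytope with at least $d+2$ vertices. For incomparable faces $\sigma,\tau$ with at most $k+1$ vertices each, put $\Delta_{\sigma,\tau}=(\Delta\setminus\sigma)\setminus\tau$.
\begin{enumerate}
\item[(a)] If no $\Delta_{\sigma,\tau}$ is a pure complex of dimension $d-1$, then $\Delta$ is not weakly $k$-decomposable.
\item[(b)] If no $\Delta_{\sigma,\tau}$ is a pure shellable complex of dimension $d-1$, then $\Delta$ is not $k$-decomposable.
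\end{enumerate}
\end{lema}

\noindent{\bf Proof:}
A weak decomposition gives a sequence of deletions which leads from $\Delta$ to a $(d-1)$-simplex through pure complexes of dimension $d-1$. If $\Delta$ is $k$-decomposable, all these complexes can be taken to be shellable.

We claim that each complex after the first has the form $\Delta\setminus\sigma$ with $|\sigma|\leq k+1$. Suppose that $\tau$ is deleted from $\Delta\setminus\sigma$. Since $\tau$ is a face of this complex, it does not contain $\sigma$. By assumption $\sigma$ and $\tau$ cannot be incomparable. Hence $\tau\subset\sigma$, and the new complex is $\Delta\setminus\tau$. This proves the claim. However, $\Delta\setminus\sigma$ has at least $d+1$ vertices, so it is never a $(d-1)$-simplex. \hfill$\square$

\medskip
Let us recall Gale duality in the form we need \cite[Lecture~6]{Z}. Let $(g_v)_{v\in V}$ be $d+4$ vectors in $\R^3$, any three of which are linearly independent. Suppose that the family spans $\R^3$ positively after the removal of any one vector. Then it is a Gale diagram of a simplicial $d$-polytope with vertex set $V$. A set $\rho\subseteq V$ is a face of the boundary complex $\Delta$ if and only if the vectors $g_v$, $v\notin\rho$, span $\R^3$ positively. In particular the facets are the complements of the positively spanning $4$-sets, which we call \emph{cofacets}. The link of a face $\rho$ is described in the same way by the subfamily $(g_v)_{v\notin\rho}$.

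\begin{defin}\label{def:serve}
A triple $T\subseteq V$ serves the pair $\{u,v\}$ if the vectors $g_t$, $t\in T$, are linearly independent, and both $-g_u$ and $-g_v$ are linear combinations of them with strictly positive coefficients.
\end{defin}

In this situation $u,v\notin T$, and both $T+u$ and $T+v$ are cofacets. It follows that a family in general position in which every pair is served is automatically a Gale diagram. Indeed, after the removal of $g_v$ it still contains the positively spanning set indexed by $T+u$.

\medskip
The next lemma is a relative of the link condition for edge contractions (compare \cite{Ne}).

\begin{lema}\label{lem:link}
Let $\Delta$ be the boundary complex of a simplicial $d$-polytope with $d+4$ vertices, and let $\sigma,\tau$ be incomparable faces.
\begin{enumerate}
\item[(a)] Suppose that $u\in\tau\setminus\sigma$, $v\in\sigma\setminus\tau$, and that $\{u,v\}$ is served by a triple $T$ disjoint from $\sigma\cup\tau$. Then $\Delta_{\sigma,\tau}$ is not a pure complex of dimension $d-1$.
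\item[(b)] Suppose that there are cofacets $Q,Q'$ such that
\begin{equation}\label{eq:QQ}
Q\cap\sigma=\emptyset,\qquad Q'\cap\tau=\emptyset,\qquad |(Q\cup Q')\setminus(\sigma\cup\tau)|\leq3 .
\end{equation}
Then $\Delta_{\sigma,\tau}$ is not a pure shellable complex of dimension $d-1$.
\end{enumerate}
\end{lema}

\noindent{\bf Proof:}
(a) The ridge $\rho=V\setminus(T+u+v)$ contains neither $\sigma$ nor $\tau$, so it belongs to $\Delta_{\sigma,\tau}$. The two facets of $\Delta$ through it are $\rho+v\supseteq\sigma$ and $\rho+u\supseteq\tau$, and both have been deleted.

\medskip
(b) Put $\rho=V\setminus(Q\cup Q')$. By (\ref{eq:QQ}) the sets $\rho\cup\sigma$ and $\rho\cup\tau$ are faces of $\Delta$. The set $\rho\cup\sigma\cup\tau$ has at least $d+1$ elements, so it is not a face. Hence $\rho$ contains neither $\sigma$ nor $\tau$, and $\rho\in\Delta_{\sigma,\tau}$.

The link $L=\lk_\Delta\rho$ is a sphere of dimension $m=d-1-|\rho|\geq0$. The sets $\sigma\setminus\rho$ and $\tau\setminus\rho$ are non-empty faces of $L$ whose union is not a face, so their open stars in $L$ are disjoint. The link $L'$ of $\rho$ in $\Delta_{\sigma,\tau}$ is obtained from $L$ by removing these two open stars. Thus the complement of $L'$ in the sphere $L$ has two components, and Alexander duality gives $\widetilde H^{m-1}(L')\neq0$. If $\Delta_{\sigma,\tau}$ were pure and shellable of dimension $d-1$, then $L'$ would be pure and shellable of dimension $m$, and this group would vanish. \hfill$\square$

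\medskip
We also need an upper bound for $\kappa(P)$, which is valid for any number of vertices.

\begin{prop}\label{prop:upper}
Let $P$ be a simplicial $d$-polytope and let $0\leq j\leq d-1$. If every set of $j$ vertices of $P$ is a face, then $\kappa(P)\leq d-j-1$.
\end{prop}

\noindent{\bf Proof:}
We use induction on $j$. The case $j=0$ is the shellability of $\Delta=\partial P$. Let $j\geq1$, put $k=d-j-1$, and choose a vertex $p$. Its link is the boundary of a simplicial $(d-1)$-polytope in which any $j-1$ vertices form a face, so the link is $k$-decomposable by induction. It remains to decompose $\Delta\setminus p$.

Choose a shelling $F_1,F_2,\dots$ of $\Delta$ in which the facets containing $p$ come last and whose reverse is also a shelling \cite[Section~8.2]{Z}. Let $B_t$ be the complex generated by $F_1,\dots,F_t$, so that $\Delta\setminus p=B_m$ for some $m$. Let $\sigma_t$ be the minimal face of $F_t$ which lies in no earlier facet. Since every ridge lies in exactly two facets, the corresponding face for the reverse shelling is $F_t\setminus\sigma_t$. So $F_t\setminus\sigma_t$ lies in no later facet.

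For $t\leq m$ it follows that $(F_t\setminus\sigma_t)+p$ is not a face. Hence $|F_t\setminus\sigma_t|\geq j$, that is, $|\sigma_t|\leq k+1$. For $2\leq t\leq m$ we have $B_t\setminus\sigma_t=B_{t-1}$, and the link of $\sigma_t$ in $B_t$ is a simplex. Therefore $B_m$ is $k$-decomposable. \hfill$\square$

\section{Random Gale diagrams}
\label{sec:random}

Let $g_1,\dots,g_n$ be independent random vectors, uniformly distributed on the unit sphere $S^2$. Almost surely any three of them are linearly independent. By the uniform law of large numbers for half-spaces, for each fixed $\eps>0$ the following holds with probability tending to $1$:
\begin{equation}\label{eq:hemi}
\text{every open hemisphere contains more than $(\tfrac12-\eps)n$ of the vectors.}
\end{equation}
In particular, with probability tending to $1$ the vectors form a Gale diagram of a simplicial $d$-polytope $P_d$, where $d=n-4$.

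\begin{theo}\label{thm:random}
As $d\to\infty$, the ratio $\kappa(P_d)/d$ converges to $\frac12$ in probability.
\end{theo}

\begin{theo}\label{thm:weak}
For each $\eps>0$ and all sufficiently large $d$ there is a simplicial $d$-polytope with $d+4$ vertices which is not weakly $k$-decomposable for any $k\leq(\frac14-\eps)d$.
\end{theo}

Both theorems rest on the fact that a pair is served inside any set containing a little more than half of the vectors. The serving triples lie very close to a great circle, so that their cones are almost half-spaces.

\begin{lema}\label{lem:thin}
Let $\nu\in\R^3$ be a unit vector and let $r,w>0$. Suppose that $x_1,x_2,x_3$ satisfy $0<\langle\nu,x_i\rangle\leq w$, and that the convex hull of their orthogonal projections to $\nu^\perp$ contains the disc of radius $r$ about the origin. Then every unit vector $y$ with $\langle\nu,y\rangle>w/r$ is a linear combination of $x_1,x_2,x_3$ with strictly positive coefficients.
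\end{lema}

\noindent{\bf Proof:}
Denote the projection by a bar. Since $|\bar y|\leq1$, we can write $\bar y=\sum\lambda_i\bar x_i$ with $\lambda_i\geq0$ and $\sum\lambda_i=1/r$. Then $y=\sum\lambda_ix_i+t\nu$, where $t\geq\langle\nu,y\rangle-w/r>0$. There is also a relation $\sum\mu_i\bar x_i=0$ with all $\mu_i>0$, and $\sum\mu_ix_i$ is a positive multiple of $\nu$. \hfill$\square$

\begin{prop}\label{prop:key}
Fix $0<\eps<\frac1{10}$. With probability tending to $1$ there is a set $Y\subseteq[n]$ with $|Y|\leq\sqrt n$ which has the following property. For all distinct $u,v\in[n]\setminus Y$ and all sets $D\subseteq R\subseteq[n]$ with $|R|\geq(\frac12+2\eps)n$, the pair $\{u,v\}$ is served by a triple $T\subseteq R$ such that $|T\cap D|\neq1$.
\end{prop}

\noindent{\bf Proof:}
Put $M=\lceil10/\eps\rceil$, $N=\lceil n^{0.9}\rceil$ and $w=\pi/N$, and assume throughout that $n$ is large.

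The probability that $|g_u+g_v|<\delta$ is $\delta^2/4$. So the expected number of pairs with $|g_u+g_v|<n^{-0.8}$ is at most $n^{0.4}$, and with probability tending to $1$ there are at most $\sqrt n$ of them. Let $Y$ contain one index from each such pair.

\medskip
\emph{Strips and boxes.} For distinct $u,v\in[n]$ consider the orthonormal basis
\[
a=\frac{g_u-g_v}{|g_u-g_v|},\qquad b=-\frac{g_u+g_v}{|g_u+g_v|},\qquad c=a\times b,
\]
and write the points of $S^2$ as $x=za+\sqrt{1-z^2}\,(c\cos\varphi+b\sin\varphi)$. For a uniformly distributed point, $z\in[-1,1]$ and $\varphi\in\R/2\pi\mathbb Z$ are independent and uniformly distributed.

For each $\theta\in-\frac\pi2+w\mathbb Z$ with $|\theta|\leq\frac\pi2-\eps$ define the \emph{strip}
\begin{equation}\label{eq:strip}
S_\theta=\{x\in S^2\mid |z|<1,\ \ \varphi\in(\theta,\theta+w)\cup(\theta+\pi-w,\theta+\pi)\}.
\end{equation}
There are at least $(1-\eps)N$ strips, and they are pairwise disjoint. Dividing the range of $z$ into $M$ equal intervals cuts each strip into $2M$ \emph{boxes}, each of measure $1/(2MN)$.

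Given $g_u$ and $g_v$, the number of the other vectors in a box is a binomial variable with mean of order $n^{0.1}$. The total number of boxes, over all pairs $u,v$, is polynomial in $n$. By the Chernoff bound, with probability tending to $1$,
\begin{equation}\label{eq:boxes}
\text{every box of every pair contains at least $(1-\eps)\frac{n}{2MN}$ vectors.}
\end{equation}
We assume (\ref{eq:boxes}) from now on, and fix distinct $u,v\notin Y$.

\medskip
\emph{Serving triples.} Put $\nu=b\cos\theta-c\sin\theta$. Then
\begin{equation}\label{eq:heights}
\begin{gathered}
0<\langle\nu,x\rangle\leq w\quad\text{for all }x\in S_\theta,\\
\langle\nu,-g_u\rangle=\langle\nu,-g_v\rangle=\tfrac12|g_u+g_v|\cos\theta\geq\tfrac12n^{-0.8}\sin\eps .
\end{gathered}
\end{equation}
The great circle $S^2\cap\nu^\perp$ consists of the meridians $\varphi=\theta$ and $\varphi=\theta+\pi$. The division of the range of $z$ cuts it into $2M$ closed arcs, which correspond to the boxes of $S_\theta$. Each point of a box is within distance $w$ of the corresponding arc. The arcs come in $M$ antipodal pairs, and we call the corresponding pairs of boxes \emph{couples}. The couples are arranged in a cycle, like the arcs of the projective line which they define.

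Take three pairwise non-adjacent couples. Going around the circle and choosing every second one of their six boxes, we split these boxes into two \emph{alternating triples}. Any three points taken from the closed arcs of an alternating triple contain the origin in the relative interior of their convex hull. By compactness this hull contains the disc of radius $2r$ about the origin, for some $r>0$ depending only on $M$.

Since $w\leq r$, the projections to $\nu^\perp$ of three points taken from the boxes themselves have a convex hull containing the disc of radius $r$. Moreover $w/r<\frac12n^{-0.8}\sin\eps$. By (\ref{eq:heights}) and Lemma~\ref{lem:thin}, any three of our vectors, one from each box of an alternating triple, serve $\{u,v\}$.

\medskip
\emph{Counting.} Say that a box meets $R$ if it contains some $g_t$ with $t\in R$. If in each strip at most $M+10$ boxes met $R$, then (\ref{eq:boxes}) would give
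\[
n-|R|\geq(1-\eps)N\cdot(M-10)\cdot(1-\eps)\frac{n}{2MN}\geq(1-\eps)^3\,\frac n2>\Big(\frac12-2\eps\Big)n,
\]
contrary to the assumption. So some strip has at least $M+11$ boxes meeting $R$. It therefore has $11$ couples in which both boxes meet $R$. Call such a couple \emph{marked} if at least one of its boxes meets $D$. Either six of the $11$ couples are unmarked, or six are marked. Among any six couples there are three pairwise non-adjacent ones.

In the first case we use three unmarked couples and obtain a serving triple $T\subseteq R$ with $T\cap D=\emptyset$. In the second case we use three marked couples. One of their two alternating triples has at least two boxes meeting $D$, and it gives a serving triple $T\subseteq R$ with $|T\cap D|\geq2$. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem~\ref{thm:random}:}
Fix $0<\eps<\frac1{10}$ and assume that (\ref{eq:hemi}) and the conclusion of Proposition~\ref{prop:key} hold. By (\ref{eq:hemi}), the vectors still span $\R^3$ positively after the removal of any $j=\lfloor(\frac12-\eps)n\rfloor$ of them. So any $j$ vertices form a face, and Proposition~\ref{prop:upper} gives $\kappa(P_d)\leq(\frac12+\eps)n$.

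\medskip
For the lower bound put $k=\lfloor(\frac12-3\eps)n\rfloor$ and $V=[n]\setminus Y$. By Proposition~\ref{prop:key} with $R=V$, every pair in $V$ is served by a triple in $V$. Hence $(g_v)_{v\in V}$ is a Gale diagram, and its boundary complex $\Delta$ is the link of the face $Y$ in $\partial P_d$. Since links inherit $k$-decomposability, it suffices to show that $\Delta$ is not $k$-decomposable.

Let $\sigma,\tau$ be incomparable faces of $\Delta$ with at most $k+1$ vertices each. Choose $u\in\tau\setminus\sigma$ and $v\in\sigma\setminus\tau$. For large $n$ both $V\setminus\sigma$ and $V\setminus\tau$ have at least $(\frac12+2\eps)n$ elements. Applying Proposition~\ref{prop:key} twice, we obtain triples $T,T'$ serving $\{u,v\}$ such that
\[
T\subseteq V\setminus\sigma,\quad |T\cap\tau|\neq1,\qquad T'\subseteq V\setminus\tau,\quad |T'\cap\sigma|\neq1 .
\]
If one of them is disjoint from $\sigma\cup\tau$, then Lemma~\ref{lem:link}(a) applies. Otherwise each of them has at most one element outside $\sigma\cup\tau$, and the cofacets $Q=T+u$ and $Q'=T'+v$ satisfy (\ref{eq:QQ}). In both cases $\Delta_{\sigma,\tau}$ is not a pure shellable complex of the same dimension as $\Delta$. By Lemma~\ref{lem:stuck}(b), $\Delta$ is not $k$-decomposable.

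\medskip
Thus $(\frac12-3\eps)n<\kappa(P_d)\leq(\frac12+\eps)n$ with probability tending to $1$. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem~\ref{thm:weak}:}
It is enough to treat $k\leq(\frac14-2\eps)d$ with $0<\eps<\frac1{10}$. Put $n=\lfloor(1+\eps)d\rfloor$. For large $d$ we can choose $n$ vectors in general position which satisfy the conclusion of Proposition~\ref{prop:key}, and a set $V\subseteq[n]\setminus Y$ with $|V|=d+4$. Any two sets $\sigma,\tau\subseteq V$ with at most $k+1$ elements each satisfy
\[
|V\setminus(\sigma\cup\tau)|\geq d-2k\geq(\tfrac12+4\eps)d\geq(\tfrac12+2\eps)n .
\]
So every pair in $V$ is served by a triple contained in $V\setminus(\sigma\cup\tau)$. In particular $(g_v)_{v\in V}$ is a Gale diagram of a simplicial $d$-polytope. This polytope is not weakly $k$-decomposable, by Lemmas~\ref{lem:link}(a) and~\ref{lem:stuck}(a). \hfill$\square$

\section{An explicit Gale diagram}
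\label{sec:explicit}

We now replace the random vectors by thirty explicit ones. As before, the serving triples lie close to planes through the origin, but twelve planes will suffice.

\subsection{Three pencils of planes}

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, with indices read modulo $3$. For each $i$ and each $s\in\{\pm1,\pm\frac13\}$ define a linear form and two vectors by
\begin{equation}\label{eq:pencil}
\nu_{i,s}(x)=x_{i+1}+s\,x_{i+2},\qquad b^{\pm}_{i,s}=-2e_i\pm(e_{i+2}-s\,e_{i+1}).
\end{equation}
The vectors $b^+_{i,s}$ and $b^-_{i,s}$ form a basis of the plane $\nu_{i,s}=0$, and
\begin{equation}\label{eq:relation}
4e_i+b^+_{i,s}+b^-_{i,s}=0 .
\end{equation}
Let $E_i$ consist of $e_i$ and the eight vectors $b^\pm_{i,s}$, and let $E=E_1\cup E_2\cup E_3$.

\begin{lema}\label{lem:signs}
For any $x,y\in E$, not necessarily distinct, there are $i$ and $s$ such that $\nu_{i,s}(x)\,\nu_{i,s}(y)>0$.
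\end{lema}

\noindent{\bf Proof:}
For all $s,t\in\{\pm1,\pm\frac13\}$ we have
\begin{align*}
\nu_{i,s}(e_{i+1})&=1, & \nu_{i,s}(b^\pm_{i+1,t})&=-2\mp st<0,\\
\nu_{i,s}(e_{i+2})&=s, & \nu_{i,s}(b^\pm_{i+2,t})&=\pm1-2s .
\end{align*}
Suppose first that $x$ and $y$ lie in different groups, say $x\in E_{i+1}$ and $y\in E_{i+2}$. For $s=\pm1$ both values are non-zero. The sign of $\nu_{i,s}(x)$ does not depend on $s$, while the sign of $\nu_{i,s}(y)$ changes with $s$. So one of the two choices works.

Suppose now that $x,y\in E_{i+2}$. If both of them, or neither of them, are equal to $e_{i+2}$, take $s=1$. If $x=e_{i+2}$ and $y=b^\pm_{i+2,t}$, take $s=\pm\frac13$ with the same sign. Both values are then equal to $\pm\frac13$. \hfill$\square$

\medskip
For $\eta>0$ let $E(\eta)$ be the family obtained from $E$ by replacing each $e_i$ with the two vectors $a_i^\pm=e_i\pm\eta\,e_{i+1}$. It has $6+24=30$ members.

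\begin{prop}\label{prop:thirty}
If $\eta$ is small enough, then for any $g,g'\in E(\eta)$, not necessarily distinct, there are three linearly independent members of $E(\eta)$ whose cone contains both $-g$ and $-g'$ in its interior.
\end{prop}

\noindent{\bf Proof:}
As $\eta\to0$, the vectors $g,g'$ tend to some $x,y\in E$. Choose $i,s$ for $x,y$ by Lemma~\ref{lem:signs}, and abbreviate $\nu=\nu_{i,s}$ and $b^\pm=b^\pm_{i,s}$. Let $\omega\in\{+1,-1\}$ be the common sign of $\nu(-x)$ and $\nu(-y)$, and let $a=e_i+\omega\eta\,e_{i+1}\in E(\eta)$. By (\ref{eq:relation}),
\begin{equation}\label{eq:tilt}
4a+b^++b^-=4\omega\eta\,e_{i+1}.
\end{equation}
Since $\nu(e_{i+1})=1$, the vectors $e_{i+1},b^+,b^-$ form a basis of $\R^3$, and so do $a,b^+,b^-$. Write
\[
-g=\lambda e_{i+1}+\beta^+b^++\beta^-b^-,\qquad\text{where }\lambda=\nu(-g).
\]
As $\eta\to0$, the coefficients $\beta^\pm$ stay bounded and $\omega\lambda$ tends to a positive limit. Substituting (\ref{eq:tilt}) we obtain
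\[
-g=\frac{\omega\lambda}{\eta}\,a+\Big(\frac{\omega\lambda}{4\eta}+\beta^+\Big)b^++\Big(\frac{\omega\lambda}{4\eta}+\beta^-\Big)b^- .
\]
All three coefficients are positive for small $\eta$. The same computation applies to $-g'$, with the same triple. There are only finitely many pairs, so a single $\eta$ works for all of them. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

Let $d\geq26$. Take the family $E(\eta)$ of Proposition~\ref{prop:thirty} and add $d-26$ further copies of one of its members. In the resulting family of $d+4$ vectors every pair is served. This is an open condition, so it survives a small perturbation which makes any three of the vectors linearly independent. By the observation following Definition~\ref{def:serve}, the perturbed family is a Gale diagram of a simplicial $d$-polytope $P$ with $d+4$ vertices.

For $k=0$ the incomparable faces in Lemma~\ref{lem:stuck} are just pairs of distinct vertices $u,v$. A triple serving $\{u,v\}$ is disjoint from this pair, so Lemma~\ref{lem:link}(a) applies. By Lemma~\ref{lem:stuck}(a), the sphere $\partial P$ is not weakly vertex-decomposable.

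Finally, every triangulated $(d-1)$-sphere with at most $d+3$ vertices is vertex-decomposable \cite{KK}, and hence weakly vertex-decomposable. So the number $d+4$ cannot be lowered. \hfill$\square$

\begin{rem}{\rm
We have not tried to optimize the bound $d\geq26$. By \cite{Lu2}, the least dimension in which the first assertion of Theorem~\ref{thm:main} holds is at least $5$. The constant $\frac12$ in Theorem~\ref{thm:random} is exact for the random model. We do not know whether some polytopes with $d+4$ vertices have a larger limiting ratio $\kappa(P)/d$, and we do not claim that the constant $\frac14$ in Theorem~\ref{thm:weak} is optimal.}
\end{rem}

\end{document}
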